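\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{result}[thm]{Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\PG}{PG}

\title{Cocliques in the Kneser graph on $(n-1,n)$-flags of $\PG(2n,q)$:\\ all $q$ and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma_{2n}$ be the opposition graph on the $(n-1,n)$-flags of $\PG(2n,q)$. Heering found its largest cocliques when $q$ is large compared to $n$. We classify them for all $n\ge2$ and all $q$. For $n\geq 5$ and every $q$ we also replace both of his stability bounds by the best possible ones. On the way we prove the Hilton--Milner theorem for $n$-subspaces of $\mathbb F_q^{2n}$ for all $n\ge4$ and all $q$. As an application, we determine the maximum number of pairwise non-opposite chambers of $\PG(2n,q)$ for all but finitely many pairs $(n,q)$ with $n\ge 2$.
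\end{abstract}

\noindent\textbf{Keywords:} Erd\H{o}s--Ko--Rado, Hilton--Milner, Kneser graph, flag, chamber\\
\textbf{MSC (2020):} 05C69, 05D05, 51E20

\section{Introduction}

Let $n\ge2$ and let $V=\mathbb F_q^{2n+1}$ be the vector space underlying $\PG(2n,q)$. All dimensions in this paper are \emph{vector space dimensions}. An $(n-1,n)$-flag of $\PG(2n,q)$, or just a \emph{flag}, is thus a pair $(A,B)$ of subspaces $A\subseteq B$ of dimensions $n$ and $n+1$. The graph $\Gamma_{2n}$ has the flags as vertices, and $(A,B)$ is adjacent, or \emph{opposite}, to $(A',B')$ when $A\cap B'=A'\cap B=0$.

Blokhuis and Brouwer \cite{BB} found the largest cocliques of $\Gamma_4$, and Metsch and Werner \cite{MW} those of $\Gamma_6$ for $q>27$. Heering \cite{H} treated all $n$, for $q$ large compared to $n$, and so proved a conjecture from \cite{DMW}. Our aim is to remove the condition on $q$ and to make his stability bounds exact.

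We write $\Gauss{m}{k}$ for the Gaussian coefficient and $[m]=\Gauss m1$. Put
\[
G=\Gauss{2n-1}{n-1},\qquad S=\Gauss{2n}{n-1}[n+1]=[2n]G,\qquad e_0=S+q^nG .
\]
A \emph{pencil} consists of the $S$ flags $(A,B)$ with $P\subseteq A$ for a given point $P$, or of the $S$ flags with $B\subseteq H$ for a given hyperplane $H$. A family of subspaces is \emph{intersecting} if any two members meet non-trivially. In a space of dimension $2n$, a \emph{star} consists of the $G$ subspaces of dimension $n$ that are incident with a given point or a given hyperplane.

\begin{example}\label{E}
\begin{enumerate}[(a)]
\item For a point $P$ of $V$ and an intersecting family $\I$ of $n$-subspaces of $V/P$, let $\F(P,\I)$ consist of the pencil of $P$ and all flags $(A,B)$ with $P\subseteq B$ and $B/P\in\I$. This is a coclique of size $S+q^n|\I|$.
\item In a space of dimension $2n\geq6$, fix a point $P$ in an $(n+1)$-subspace $D$. Take all $n$-subspaces $A$ such that $A\subseteq D$, or $P\subseteq A$ and $\dim(A\cap D)\ge2$. They form an intersecting family of size $G-q^{n^2-n}+q^n$ that lies in no star.
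\item Fix subspaces $P\subseteq K\subseteq D\subseteq D'$ of $V$ of dimensions $1,2,n+1,n+2$. Take all flags $(A,B)$ with one of the following properties:
\begin{itemize}
\item $P\not\subseteq B\subseteq D'$ and $A=B\cap D$;
\item $P\subseteq A$, and $\dim(A\cap D')\ge2$ or $\dim(B\cap D)\ge2$;
\item $P\not\subseteq A$ and $K\subseteq B$.
\end{itemize}
They form a coclique, and the three classes have sizes $q^{n+1}$, $S-q^{n^2+n-1}$ and $q^nG$.
\end{enumerate}
\end{example}

The required intersections in these examples either contain $P$, or exist because a hyperplane of a space meets each of its $2$-subspaces.

\begin{thm}\label{T:main}
Let $n\ge2$ and let $q$ be any prime power. Every maximal coclique $\F$ of $\Gamma_{2n}$ satisfies exactly one of the following.
\begin{enumerate}[(a)]
\item $|\F|=e_0$ and, up to duality, $\F=\F(P,\I)$ for a star $\I$.
\item $n\ge3$, $\F$ contains a pencil, and $|\F|\le e_1:=e_0-q^{n^2}+q^{2n}$.
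\item $\F$ contains no pencil and $|\F|<e_0$. If $n\ge5$, or if $n=4$ and $q\ge7$, then moreover $|\F|\le e_2:=e_0-q^{n^2+n-1}+q^{n+1}$.
\end{enumerate}
The bounds $e_1$ and $e_2$ are attained throughout their stated ranges.
\end{thm}

For comparison, the bounds of \cite{H} for $n\ge4$ and large $q$ are $S+3[n]\Gauss{2n-2}{n-2}q^n$ in (b) and $O(q^{n^2+n-2})$ in (c), with a constant depending on $n$. Here $e_2=(2+O(1/q))q^{n^2+n-2}$.

Part (b) amounts to the Hilton--Milner problem for $n$-subspaces in dimension $2n$. This was solved for $n=3$ in \cite{BBS}. For larger $n$, Ihringer \cite{I} proved upper bounds, and Ihringer and Kupavskii \cite{IK} list the exact value as an open problem. We solve it.

\begin{thm}\label{T:HM}
Let $n\ge4$ and let $q$ be any prime power. An intersecting family of $n$-subspaces of $\mathbb F_q^{2n}$ that lies in no star has at most $G-q^{n^2-n}+q^n$ members. Equality holds only for Example~\ref{E}(b) and its dual.
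\end{thm}

One motivation given in \cite{H} is the corresponding problem for chambers, that is, maximal flags. For $\PG(4,q)$ with $q\geq749$ it was solved in \cite{H4}. In general, the eigenvalue bound of \cite{DMM} exceeds the known examples by a factor of about $\sqrt q$. Theorem~\ref{T:main} lets us close this gap.

\begin{thm}\label{T:ch}
Let $q^{n-1}\ge2^{22}$. The maximum number of pairwise non-opposite chambers of $\PG(2n,q)$ is $e_0\,([1][2]\cdots[n])^2$. Up to duality, a set of this size consists, for some point $P$, of all chambers $(V_1,\dots,V_{2n})$ with $P\subseteq V_n$, together with all chambers with $P\subseteq V_{n+1}$ whose image in $V/P$ lies in a fixed largest set of pairwise non-opposite chambers of $V/P$.
\end{thm}

We leave open the finitely many pairs $(n,q)$ not covered by Theorem~\ref{T:ch}. We also do not determine the optimal bound in Theorem~\ref{T:main}(c) for $n\le3$, or for $n=4$ and $q\le5$.

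\section{Eigenvalues and moments}

Densities, expectations, inner products and norms $\|\cdot\|$ refer to uniform probability measures. In this section the ambient space has dimension $m\ge2$. Two chambers $(V_i)$ and $(V'_i)$, with $\dim V_i=\dim V_i'=i$, are \emph{opposite} if $V_i\cap V'_{m-i}=0$ for all $i$. The same condition defines opposition between partial flags of \emph{opposite types} $J$ and $\{m-j:j\in J\}$. For a function $f$ on chambers, $Tf$ assigns to each chamber the average of $f$ over the chambers opposite to it.

\begin{result}[\cite{Br,DMM}]\label{R:opp}
The isotypic components of the permutation module of $\mathrm{GL}(m,q)$ on chambers are indexed by the partitions of $m$. On the component of a partition whose contents sum to $d$, the operator $T^2$ is the scalar $q^{d-\binom m2}$.
\end{result}

The partition $(m)$ gives the constants. Let $\mathcal Z$ be the space of real functions on points with sum zero, with $a\cdot b=\sum_Pa(P)b(P)$ and $|a|^2=a\cdot a$. The component $E_1$ of $(m-1,1)$ is the sum of $m-1$ copies of $\mathcal Z$, and the eigenvalues of $T$ on it have absolute value $\lambda:=q^{-m/2}$. On all further components they have absolute value at most $q^{1-m}$.

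\begin{lemma}\label{L:cross}
Let $X$ and $Y$ be sets of partial flags of opposite types, with densities $x$ and $y$, such that no member of $X$ is opposite to a member of $Y$. Let $\delta$ be the density of the partial flags opposite to a given one.
\begin{enumerate}[(a)]
\item We have $xy\le q^{-m}(1-x)(1-y)$. In particular, $\min(x,y)\le(1+q^{m/2})^{-1}$.
\item If $|Y|\ge2$ and $x+Ky\ge1-\delta$ for some $K>0$, then $x\le(q+1)Kq^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace each partial flag by all chambers through it. Then
\[0=\langle1_X,T1_Y\rangle\ge xy-\lambda\sqrt{x(1-x)y(1-y)}.\]

(b) Two members of $Y$ contain distinct subspaces $Z_1,Z_2$ of equal dimension. A random complement of $Z_2$ induces in $(Z_1+Z_2)/(Z_1\cap Z_2)$ the graph of a random linear map from the image of $Z_1$ to the image of $Z_2$. It meets $Z_1$ exactly when this map is singular, which has probability at least $1/q$. Hence $1-x\ge\delta(1+1/q)$. If $x>(q+1)Kq^{-m}$, then (a) gives $Ky<(1-x)/(q+1)$, so that $x+Ky<1-\frac{q}{q+1}(1-x)\le1-\delta$.
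\end{proof}

We now describe $E_1$. For $a\in\mathcal Z$ and $0<i<m$, let $\varphi_{i,a}=\sum_{P\subseteq V_i}a(P)$, and put $L_i=\{\varphi_{i,a}:a\in\mathcal Z\}$. Counting pairs of points gives
\begin{equation}\label{gram}
\langle\varphi_{i,a},\varphi_{j,b}\rangle=\frac{[i]}{[m]}\Bigl(1-\frac{[j-1]}{[m-1]}\Bigr)\,a\cdot b\qquad(i\le j).
\end{equation}
Let $\psi_{i,a}$ be the positive multiple of $\varphi_{i,a}$ of norm $|a|$. Then
\begin{equation}\label{markov}
\langle\psi_{i,a},\psi_{j,b}\rangle=c_ic_{i+1}\cdots c_{j-1}\;a\cdot b,\qquad c_i^2=\frac{q[i][m-i-1]}{[i+1][m-i]}<\frac1q .
\end{equation}
So the spaces $L_1$ and $\{\psi_{i+1,a}-c_i\psi_{i,a}:a\in\mathcal Z\}$, $1\le i\le m-2$, are mutually orthogonal, and they span $E_1$. For a function $f$, define $\alpha_i\in\mathcal Z$ by $\langle f,\psi_{i,a}\rangle=\alpha_i\cdot a$. The projection of $f$ to $L_i$ has norm $|\alpha_i|$, and its projection $f_1$ to $E_1$ satisfies
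\begin{equation}\label{six}
\|f_1\|^2=|\alpha_1|^2+\sum_{i=1}^{m-2}\frac{|\alpha_{i+1}-c_i\alpha_i|^2}{1-c_i^2}\le6\sum_{i=1}^{m-1}|\alpha_i|^2 .
\end{equation}
A point outside $V_{m-i}$ lies in a random complement of $V_{m-i}$ with probability $q^{i-m}$. Hence $T\varphi_{i,a}=-q^{i-m}\varphi_{m-i,a}$, that is, $T\psi_{i,a}=-\lambda\psi_{m-i,a}$.

\begin{lemma}\label{L:Q}
Let $m=2n+1$, and let $f$ be the characteristic function of a set of pairwise non-opposite chambers of density $\mu$. Then
\[
\mu^2-q^{-2n}\mu\le2\lambda\,\bigl\|\E[f\mid V_1,\dots,V_n]\bigr\|\,\bigl\|\E[f\mid V_{n+1},\dots,V_{2n}]\bigr\| .
\]
If $f$ depends only on $(V_n,V_{n+1})$, then $\mu^2-q^{-2n}\mu\le2\lambda|\alpha_n||\alpha_{n+1}|/(1+c_n)$.
\end{lemma}

\begin{proof}
The map $\sigma=-T/\lambda$ is an isometric involution of $E_1$, and $\langle f,Tf\rangle=0$ yields $\mu^2-q^{-2n}\mu\le\lambda\langle f_1,\sigma f_1\rangle$. Let $L$ be the orthogonal complement of $L_n$ in $L_1+\dots+L_n$. By \eqref{markov} it is orthogonal to every $L_j$ with $j\ge n$. So $E_1$ is the orthogonal sum of $L$, $U=\sigma L$ and $M=L_n+L_{n+1}$. Denote the components of $f_1$ by $f_L,f_U,f_M$. On $M$, the functions $\psi_{n,a}\pm\psi_{n+1,a}$ are eigenvectors of $\sigma$ with eigenvalue $\pm1$. Hence
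\[
\langle f_M,\sigma f_M\rangle=\frac{|\alpha_n+\alpha_{n+1}|^2}{2(1+c_n)}-\frac{|\alpha_n-\alpha_{n+1}|^2}{2(1-c_n)}\le\frac{2|\alpha_n||\alpha_{n+1}|}{1+c_n}.
\]
The other two components contribute at most $2\|f_L\|\|f_U\|$ to $\langle f_1,\sigma f_1\rangle$. Now $\|f_L\|^2+|\alpha_n|^2\le\|\E[f\mid V_1,\dots,V_n]\|^2$, and similarly for $U$. The first claim follows by Cauchy--Schwarz. For $i<n$ we have $\E[\varphi_{i,a}\mid V_n,V_{n+1}]\in L_n$, so the functions in $L$ have conditional mean zero given $(V_n,V_{n+1})$. The same holds for $U$. Thus $f_L=f_U=0$ in the second claim.
\end{proof}

The next lemma says that a function which is not concentrated on any point or hyperplane has little weight on $L_k$. Proving such statements by fourth moments is an idea from the work on expansion in Grassmann graphs by Dinur, Khot, Kindler, Minzer and Safra \cite{DKKMS,KMS}. We need a version with small constants.

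\begin{lemma}\label{L:four}
Let $g$ be a function from the $k$-subspaces to $[0,1]$ with mean $\mu$, whose projection to $L_k$ has squared norm $t\mu>0$. Suppose that $\E[g(A)\mid P\subseteq A]$ and $\E[g(A)\mid A\subseteq H]$ differ from $\mu$ by at most $\varepsilon$, for all points $P$ and hyperplanes $H$. Then
\begin{align}
(1-q^{k-m})^4&\le 2\varepsilon^2/t^3+(q^2+3q-1)\mu/t^2,\label{m1}\\
(1-q^{k-m})^4&\le 8\varepsilon^2/t^3+(q^2-3q+5)\mu/t^2.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
Put $a(P)=\E[g(A)\mid P\subseteq A]-\mu$ and $\varphi=\varphi_{k,a}$. We have $\langle g,\varphi_{k,b}\rangle=\frac{[k]}{[m]}\,a\cdot b$ for all $b\in\mathcal Z$. By \eqref{gram}, the projection of $g$ to $L_k$ is therefore $\varphi/\kappa$, where $\kappa=1-\frac{[k-1]}{[m-1]}\ge1-q^{k-m}$. Thus $w:=\langle g,\varphi\rangle=\frac{[k]}{[m]}|a|^2=\kappa t\mu$. H\"older's inequality gives $w^4\le\mu^3\,\E\varphi^4$.

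View $a$ as a function on vectors, with $a(0)=0$. It has mean $0$ and second moment $v\le w/[k]$. Its Fourier coefficient at a non-zero functional with kernel $H$ is
\[
q^{1-m}\sum_{P\subseteq H}a(P)=q^{k-m}\frac{[m-k]}{[k]}\bigl(\E[g(A)\mid A\subseteq H]-\mu\bigr),
\]
because $A\cap H$ has $[k-1]+q^{k-1}1_{A\subseteq H}$ points. So $|\hat a|\le\varepsilon':=\varepsilon/((q-1)[k])$.

Let $R$ be a random linear map from $\mathbb F_q^k$ to the ambient space, and let $\Phi=\sum_ya(Ry)$, where $y$ runs through the points of $\mathbb F_q^k$. With probability at least $1-q^{k-m}$ the map $R$ is injective, and then its image is uniformly distributed. Hence $(1-q^{k-m})\E\varphi^4\le\E\Phi^4$.

Expand $\E\Phi^4$ as a sum over ordered quadruples of points. A term vanishes if one entry lies outside the span of the other three. The remaining terms are as follows.
\begin{center}
\begin{tabular}{lll}
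quadruple & number at most & term at most\\\hline
all entries equal & $[k]$ & $\varepsilon^2v$\\
two pairs of equal entries & $3[k]^2$ & $v^2$\\
three collinear points, one repeated & $6[k]^2(q-1)$ & $\min(v^2,\varepsilon\varepsilon'v)$\\
four collinear points & $[k]^2(q-1)(q-2)$ & $v^2$\\
four coplanar points, no three collinear & $[k]^3(q-1)^2$ & $\varepsilon'^2v$
\end{tabular}
\end{center}
The bounds $v^2$ follow from Cauchy--Schwarz, since distinct points have independent images. A term in the third row equals $\E[a^2(a*a)]\le\varepsilon\|a\|\|a*a\|\le\varepsilon\varepsilon'v$. A term in the last row equals $\sum|\hat a|^4\le\varepsilon'^2v$. Altogether,
\[
\E\Phi^4\le2\varepsilon^2w+(q^2-3q+5)w^2+6\min\bigl((q-1)w^2,\varepsilon^2w\bigr).
\]
Both claims follow on substituting $w=\kappa t\mu$.
\end{proof}

\begin{remark}\label{Rem}
We will always know that $t\ge t_0:=b\mu-b'$ for some $b,b'>0$. The right hand sides of \eqref{m1} and \eqref{m2}, evaluated at $t_0$, decrease in $\mu$ as long as $t_0>0$. So we may replace $\mu$ by a lower bound and $t$ by the corresponding positive $t_0$.
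\end{remark}

\section{Weights and colors}

We need three standard results.

\begin{result}[\cite{FW,N,Ta}]\label{R:EKR}
An intersecting family of $n$-subspaces of $\mathbb F_q^{2n}$ has at most $G$ members, with equality only for stars.
\end{result}

\begin{result}[\cite{BBC}; for $q=2$ \cite{WXZ}]\label{R:HM}
For $k\geq2$, an intersecting family of $k$-subspaces of $\mathbb F_q^{2k+1}$ without a common point has at most $h_k:=\Gauss{2k}{k-1}-q^{k(k-1)}[k]+q^k$ members.
\end{result}

For $k=2$ this is elementary, as such a family consists of lines of a plane. Put $\eta_k=h_k/\Gauss{2k}{k-1}$. Then $\eta_2=[3]/[4]<1/q$. For $k\ge3$ we have $h_k\le[k]\Gauss{2k-1}{k-2}$ by \cite[Lemma 2.4]{ML}, so $\eta_k\le[k-1]/(q^k+1)<1/(q^2-q)$.

\begin{result}[see \cite{GM}]\label{R:eig}
For $m\ge2k$, the graph on the $k$-subspaces of $\mathbb F_q^m$ in which trivially intersecting subspaces are adjacent has eigenvalues $(-1)^jq^{k(k-j)+\binom j2}\Gauss{m-k-j}{k-j}$, $0\le j\le k$. The eigenspace for $j=1$ is $L_k$. The incidence matrix of $n$- and $(n+1)$-subspaces of $V$ has singular values $q^{j/2}[n+1-j]$, $0\le j\le n$.
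\end{result}

From now on, $N=\Gauss{2n+1}{n}$, so that there are $N[n+1]=[2n+1](q^n+1)G$ flags. A pencil has density $s=[n]/[2n+1]$, and
\begin{equation}\label{s}
(1-q^{-n})q^{-n-1}\le s\le q^{-n-1},\qquad (q-1)S/N\ge1-2q^{-n}.
\end{equation}
We also put
\[
\delta_0=\frac{q^{n^2-n}}{G}=\prod_{i=1}^{n-1}\frac{1-q^{-i}}{1-q^{-n-i}},\qquad
\delta=\frac{q^{n^2+n-1}}{S}=\delta_0\,\frac{1-q^{-1}}{1-q^{-2n}}.
\]
As $n$ grows, $\delta_0$ decreases to $\prod_{i\ge1}(1-q^{-i})\ge\max(1-q^{-1}-q^{-2},\,0.288)$. Hence $\delta>\max(1-2/q,\,0.144)$. The values of $\delta_0$ at $n=3$ and $n=4$ show that, for $n\ge4$,
\begin{equation}\label{delta}
\begin{gathered}
1-\delta_0\ge q^{-1},\qquad 1-\delta\ge2q^{-1}-q^{-2}-q^{-8},\\
1-\delta_0>0.65\ \text{ and }\ 1-\delta>0.82\quad\text{if }q=2.
\end{gathered}
\end{equation}

For the rest of this section, $\F$ is a maximal coclique of $\Gamma_{2n}$. We write $x(\F)$ for the largest density of $\F$ inside a pencil.

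\begin{lemma}\label{L:proj}
Let $P$ be a point. Let $X$ and $Y$ be the sets of images in $V/P$ of the flags $(A,B)\in\F$ with $P\subseteq A$ and with $P\not\subseteq B$, respectively. Let $\I$ be the set of all $B/P$ with $(A,B)\in\F$, $P\subseteq B$ and $P\not\subseteq A$. Then $\I$ is intersecting, no member of $X$ is opposite to a member of $Y$, and
\begin{equation}\label{proj}
|\F|\le|X|+q^nG+q^{n+1}|Y|.
\end{equation}
Moreover, $\F$ contains the pencil of $P$ if and only if $Y=\emptyset$, and then $\F=\F(P,\I)$.
\end{lemma}

\begin{proof}
If $B\cap B'=P$ and $P$ lies in neither $A$ nor $A'$, then $(A,B)$ and $(A',B')$ are opposite. So $\I$ is intersecting and $|\I|\le G$. If $P\subseteq A$ and $P\not\subseteq B'$, then $(A,B)$ and $(A',B')$ are opposite exactly when their images are. A member of $X$, $\I$ or $Y$ comes from at most $1$, $q^n$ or $q^{n+1}$ flags, respectively, which gives \eqref{proj}. If $\F$ contains the pencil, then $X$ contains all partial flags of its type, so $Y=\emptyset$. If $Y=\emptyset$, then $\F\subseteq\F(P,\I)$, and maximality gives equality.
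\end{proof}

There are $S$ partial flags of $V/P$ of the type occurring in $X$, and as many of the type occurring in $Y$. Each is opposite to $\delta S$ of the other type.

For an $(n+1)$-subspace $B$, let $B_0$ be the span of the points $B\cap B'$, taken over all $(A',B')\in\F$ with $A'\cap B=0$. By maximality, a flag $(A,B)$ lies in $\F$ if and only if $B_0\subseteq A$. So $B$ occurs in $[k(B)]$ flags of $\F$, where $k(B)=\dim B/B_0$. Dually, every $n$-subspace $A$ lies in a subspace $A^0$ such that a flag $(A,B)$ is in $\F$ if and only if $B\subseteq A^0$. We put $l(A)=\dim A^0/A$. This description is that of \cite[Lemma 2.1]{H}. As in \cite{BB,H}, we call $A$ \emph{red} if $l(A)=n+1$. We will use all values of $k$ and $l$.

\begin{lemma}\label{L:weights}
\begin{enumerate}[(a)]
\item $\sum_Aq^{n+1-l(A)}[l(A)]\le[2n+1]G$.
\item If $A\cap B=0$, then $l(A)+k(B)\le n+1$.
\item The red $n$-subspaces form an intersecting family.
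\end{enumerate}
\end{lemma}

\begin{proof}
(a) We prove the dual statement. There are $q^{n+1-k(B)}[k(B)]$ points $P$ of $B$ outside $B_0$. For each of them, $B/P$ belongs to the family $\I$ of Lemma~\ref{L:proj}. So each of the $[2n+1]$ points is counted at most $G$ times.

(b) The subspace $A^0\cap B$ has dimension $l(A)$. For each of its points $Q$ we have $(A,A+Q)\in\F$ and $(A+Q)\cap B=Q$. Hence $A^0\cap B\subseteq B_0$.

(c) If $A\cap A'=0$ and $Q$ is a point outside $A+A'$, then $(A,A+Q)$ and $(A',A'+Q)$ are opposite.
\end{proof}

\begin{prop}\label{P:layers}
Let $a_l$ be the density of the $n$-subspaces $A$ with $l(A)\ge l$. Put $r=\lceil n/2\rceil+1$ and $\xi=\max(\eta_n,x(\F))$. After dualizing $\F$ if necessary, we have $a_l\le(1+q^{n+1/2})^{-1}$ for $l\ge r$, and
\begin{equation}\label{layers}
\frac{|\F|}{N}\le q^ns\,\xi+\sum_{l=r}^nq^{l-1}a_l+q^{r-n-2}\frac{[n+1]}{q^n+1}.
\end{equation}
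In particular,
\begin{equation}\label{simple}
(q-1)|\F|/N\le(1-q^{-1})(\xi+q^{-1/2})+q^{-1}.
\end{equation}
\end{prop}

\begin{proof}
As $2r\ge n+2$, every $A$ with $l(A)\ge r$ meets every $B$ with $k(B)\ge r$. By Lemma~\ref{L:cross}(a), one of these two families has density at most $(1+q^{n+1/2})^{-1}$. We may assume it is the first.

We have $|\F|/N=\sum_{l=1}^{n+1}q^{l-1}a_l$. If the red $n$-subspaces have a common point, then all their flags lie in one pencil, so $a_{n+1}\le s\,x(\F)$. Otherwise $a_{n+1}\le s\eta_n$ by Result~\ref{R:HM}. Finally, $[\min(l,r-1)]\le q^{r-1-l}[l]$ for all $l$, so Lemma~\ref{L:weights}(a) gives
\[
N\sum_{l<r}q^{l-1}a_l=\sum_A[\min(l(A),r-1)]\le q^{r-n-2}[2n+1]G .
\]
This proves \eqref{layers}. With $j=n+1-r\ge1$, it follows that $(q-1)|\F|/N\le(1-q^{-1})\xi+q^{-1/2}(1-q^{-j})+q^{-j}$, which is largest for $j=1$.
\end{proof}

\section{Cocliques with a pencil}

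\begin{proof}[Proof of Theorem~\ref{T:HM}]
Let $\I$ be a maximal intersecting family that is not a star, and suppose that $|\I|\ge G-q^{n^2-n}+q^n$. Write $|\I|=\gamma G$. Then $\gamma>1-\delta_0$, and $\I$ has density $\mu=\gamma/(q^n+1)$. Let $x$ be the largest density of $\I$ inside a star. By duality, we may assume that it is attained at the star of a point $P$.

Let $X$ and $Y$ be the sets of images modulo $P$ of the members of $\I$ that do and do not contain $P$. They have densities $x$ and $y>0$, and every member of $X$ meets every member of $Y$. Also $|\I|\le|X|+q^n|Y|$. If $|Y|=1$, then $\I$ is contained in Example~\ref{E}(b), and we are done. So let $|Y|\ge2$. Lemma~\ref{L:cross}, with $m=2n-1$, gives
\begin{equation}\label{xb}
x\le(q+1)q^{1-n}\qquad\text{and}\qquad\gamma\le x+q^{1-n}(1-x)/x .
\end{equation}

Apply Lemma~\ref{L:four} to $g=1_\I$, with $k=n$ and $m=2n$. Any $\varepsilon\ge x$ is admissible. Since $\I$ is intersecting, Result~\ref{R:eig} gives $0\ge\mu^2-q^{-n}t\mu-q^{3-3n}\mu$, that is,
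\[
t\ge q^n\mu-q^{3-2n}.
\]
We obtain a contradiction in each of three cases, using \eqref{delta} and Remark~\ref{Rem}.

\medskip\noindent\textbf{Case 1:} $n\ge5$ and $q\ge3$, or $n=4$ and $q\ge5$.
From $\gamma\ge1/q$ and $q^n\ge243$ we get $t\ge0.99/q$. With $\varepsilon=(q+1)q^{1-n}$, the right hand side of \eqref{m1} is at most
\[
1.04\bigl(2(q+1)^2q^{5-2n}+(q^2+3q-1)q^{1-n}\bigr).
\]
This decreases in $n$ and $q$, and is below $0.93$ at $(n,q)=(5,3)$ and $(4,5)$. The left hand side exceeds $0.98$.

\medskip\noindent\textbf{Case 2:} $n\ge5$ and $q=2$.
From $\gamma\ge0.65$ we get $t\ge0.62$, and we may take $\varepsilon=3/16$. The right hand side of \eqref{m1} is at most $2(3/16)^2/0.62^3+9(0.65/33)/0.62^2<0.76$. The left hand side exceeds $0.88$.

\medskip\noindent\textbf{Case 3:} $n=4$ and $q\le4$.
For $q=4,3,2$ we have $G=24208613$, $925771$, $11811$, and so $\gamma>0.306$, $0.4259$, $0.6545$, respectively. For $q=4$ we use $x\le5/64$.

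The bound for $\gamma$ in \eqref{xb} is convex in $x$. For $q=3$ it is below $0.41$ at $x=0.11$ and at $x=4/27$, so $x<0.11$. For $q=2$ it is below $0.63$ at $x=1/4$ and at $x=3/8$, so $x<1/4$.

For $q=2$ we need one more step. Let $B$ be a $5$-subspace through $P$. By maximality, the members of $\I$ in $B$ are the hyperplanes of $B$ that contain every point of the form $A'\cap B$ with $A'\in\I$. Call $B$ \emph{full} if there is no such point. Then $16$ members of $\I$ in $B$ miss $P$ if $B$ is full, and at most $8$ otherwise.

Two full subspaces cannot meet in dimension $2$, since they would then contain trivially intersecting hyperplanes. By the dual of Result~\ref{R:HM} in the quotient by $P$, there are at most $h_3=211$ full subspaces, or they all lie in one hyperplane. In the latter case their number is at most $xG/16<211$. With Lemma~\ref{L:cross}(a) we obtain
\[
\gamma\le x+8y+\frac{8\cdot211}{11811}\le x+\frac{8(1-x)}{1+127x}+0.143 .
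\]
The last expression is convex, and is below $0.65$ at $x=0.14$ and at $x=1/4$. So $x<0.14$. As $0.0385\le\mu\le1/17$, we may take $\varepsilon=0.1015$.

The following values contradict Lemma~\ref{L:four}.
\begin{center}
\begin{tabular}{c|cccccc}
$q$ & $\mu\ge$ & $t\ge$ & $\varepsilon$ & inequality & left side & right side\\\hline
$4$ & $0.00119$ & $0.303$ & $5/64$ & \eqref{m1} & $>0.98$ & $<0.80$\\
$3$ & $0.00519$ & $0.416$ & $0.11$ & \eqref{m1} & $>0.95$ & $<0.85$\\
$2$ & $0.0385$ & $0.584$ & $0.1015$ & \eqref{m2} & $>0.77$ & $<0.76$
\end{tabular}
\end{center}
This completes the proof.
\end{proof}

\begin{prop}\label{P:with}
A maximal coclique that contains a pencil satisfies (a) or (b) of Theorem~\ref{T:main}. For $n\ge3$ the bound $e_1$ is attained.
\end{prop}

\begin{proof}
By Lemma~\ref{L:proj}, these cocliques are, up to duality, the sets $\F(P,\I)$ with $\I$ a maximal intersecting family. If $\I$ is a star, we are in case (a). For $n=2$ there is no other possibility. Otherwise $|\I|\le G-q^{n^2-n}+q^n$. For $n\ge4$ this is Theorem~\ref{T:HM}, and for $n=3$ it is the bound $q^5+2q^4+3q^3+2q^2+q+1$ of \cite[Theorem 6.1]{BBS}. Hence $|\F(P,\I)|\le e_1$, with equality for Example~\ref{E}(b).
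\end{proof}

\section{Cocliques without a pencil}

In this section $\F$ is a maximal coclique that contains no pencil, and $x=x(\F)$. By duality, we may apply Lemma~\ref{L:proj} at a point where $x$ is attained. The set $Y$ then has density $y>0$, and
\begin{equation}\label{xy}
x\le1-\delta,\qquad|\F|\le(x+q^{n+1}y)S+q^nG .
\end{equation}
Since $x$ and $|\F|$ are invariant under duality, we are free to dualize again once we have bounded $x$.

\begin{prop}\label{P:small}
Let $n\le4$. Then $|\F|<e_0$. If $q\ge100$, then $|\F|<0.14\,S$.
\end{prop}

\begin{proof}
We have $x<2/q$, so \eqref{simple} gives $(q-1)|\F|/N\le3q^{-1}+q^{-1/2}$. With \eqref{s}, this proves the second claim.

Suppose that $|\F|\ge e_0$. Then \eqref{xy} and Lemma~\ref{L:cross}(a) give
\[
0<1-x\le q^{n+1}y\le\frac{q^{n+1}(1-x)}{1+(q^{2n}-1)x},
\]
so $x\le[n+1]/[2n]$. Hence $\xi<1/q$ and $s\xi\le\max(h_n,G)/N$ in Proposition~\ref{P:layers}. For $q\ge3$, inequality \eqref{simple} now gives $(q-1)|\F|/N<1$, whereas
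\[
\frac{(q-1)e_0}{N}=1+\frac{q^{2n}(q^2-2q-1)-2q^{n+1}+2q^n+2}{(q^{2n+1}-1)(q^n+1)}>1 .
\]
For $q=2$ we evaluate \eqref{layers}.
\begin{center}
\begin{tabular}{c|cccc}
$n$ & $N$ & $\max(h_n,G)$ & $|\F|/N$ & $e_0/N$\\\hline
$2$ & $155$ & $7$ & $<0.84$ & $>0.85$\\
$3$ & $11811$ & $211$ & $<0.89$ & $>0.93$\\
$4$ & $3309747$ & $35731$ & $<0.91$ & $>0.96$
\end{tabular}
\end{center}
In all cases we have a contradiction.
\end{proof}

\begin{prop}\label{P:sharp}
If $n\ge5$, or if $n=4$ and $q\ge7$, then $|\F|\le e_2$.
\end{prop}

\begin{proof}
Suppose that $|\F|>e_2=(1-\delta)S+q^nG+q^{n+1}$. Then \eqref{xy} forces $|Y|\ge2$, and Lemma~\ref{L:cross} with $m=2n$ gives
\begin{equation}\label{xc}
x\le(q+1)q^{1-n}\qquad\text{and}\qquad1-\delta\le x+q^{1-n}/x .
\end{equation}

\noindent\textbf{Case 1:} $n\ge5$.
Let $\mu$ be the density of $\F$ and put $\nu=q^{n+1}\mu$. By \eqref{s} we have $\nu\ge(1-\delta)(1-q^{-n})$. View $1_\F$ as a function on chambers. By duality we may assume $|\alpha_n|\ge|\alpha_{n+1}|$. We apply Lemma~\ref{L:four} to $g(A)=[l(A)]/[n+1]$, for which $t\mu=|\alpha_n|^2$. Lemma~\ref{L:Q} gives
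\[
t\ge\frac{1+c_n}{2\sqrt q}\,(\nu-q^{1-n}),\qquad c_n=\frac{\sqrt q\,[n]}{[n+1]}.
\]
The mean of $g$ on the $n$-subspaces through a point is at most $x$. For a hyperplane $H$, the dual of Lemma~\ref{L:proj} shows that at most $xS+q^nG$ of the $(q^n+1)G[n+1]$ flags with $A\subseteq H$ lie in $\F$. So any $\varepsilon\ge\max(x,\,x/q+q^{-n})$ is admissible.

Let $q\ge3$ and take $\varepsilon=(q+1)q^{1-n}$. By \eqref{delta} we have $\nu\ge1.65/q$. As $c_n>1/q$, we get $t\ge0.8(q+1)q^{-5/2}$. By Remark~\ref{Rem}, the right hand side of \eqref{m1} is at most
\[
\frac{4q^{19/2-2n}}{q+1}+3q^{3-n}<0.92,
\]
while the left hand side exceeds $0.99$.

Let $q=2$. From \eqref{xc} and \eqref{delta} we get $x\le\frac1{16}/(0.82-\frac3{16})<0.1$, so we take $\varepsilon=0.1$. Here $\nu\ge0.79$ and $c_n>0.69$, so $t\ge0.43$. The right hand side of \eqref{m1} is at most $0.02/0.43^3+9(0.79/64)/0.43^2<0.86$, while the left hand side exceeds $0.93$.

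\medskip\noindent\textbf{Case 2:} $n=4$ and $q\ge7$.
We dualize as in Proposition~\ref{P:layers} and improve the bound on $a_4$. Let $\mathcal H$ be the set of all $A$ with $l(A)\ge4$, and let $H$ be a hyperplane. At most $xS/[4]$ members of $\mathcal H$ have $A^0=H$. Every other member in $H$ has $A^0\not\subseteq H$. By the dual of Lemma~\ref{L:proj}, these other members form an intersecting family, of size at most $G$.

Hence, if two members of $\mathcal H$ intersect trivially, then $A^0$ is their span for at least one of them. So in the graph of Result~\ref{R:eig}, the set $\mathcal H$ induces average degree at most
\[
xS/[4]+2G\le(q^2+q+3)G\le1.2(q^2+q+3)q^{12}.
\]
That graph has valency at least $q^{20}$, and its smallest eigenvalue is at least $-q^{-5}$ times the valency. Therefore $a_4\le q^{-5}+1.2(q^2+q+3)q^{-8}$. Also $\xi\le1/(q^2-q)$, so \eqref{layers} yields
\[
(q-1)|\F|/N\le q^{-2}+(q^{-1}+0.3q^{-2})+q^{-3/2}+q^{-2}<1.71/q .
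\]
But $(q-1)e_2/N>1.8/q$ by \eqref{s} and \eqref{delta}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Propositions~\ref{P:with}, \ref{P:small} and \ref{P:sharp}, it remains to show that $e_2$ is attained. Example~\ref{E}(c) has size $e_2$. The subspaces $B$ in its first class have no common point, and for $n\ge3$ the subspaces $A$ in its second class span $V$. By Lemma~\ref{L:proj} and its dual, no maximal coclique containing it contains a pencil. So it is maximal in the range of Proposition~\ref{P:sharp}.
\end{proof}

\section{Chambers}

Let $\C$ be a set of pairwise non-opposite chambers of $V$, and put $\lambda=q^{-n-1/2}$. We first show that $\C$ essentially comes from a coclique of $\Gamma_{2n}$.

\begin{lemma}\label{L:red}
Put $z=q^{-(n-1)/4}$. There is a coclique $\F_0$ of $\Gamma_{2n}$ such that the chambers of $\C$ with $(V_n,V_{n+1})\notin\F_0$ have density at most $(6z+4z^4)q^{-n-1}$.
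\end{lemma}

\begin{proof}
Call $(V_1,\dots,V_n)$ and $(V_{n+1},\dots,V_{2n})$ the \emph{lower} and \emph{upper half} of a chamber. A half is \emph{heavy} if $\C$ has density greater than $\theta=q^{-(n+1)/2}$ among the chambers through it.

Let $\mu_1$ be the density of the chambers of $\C$ whose lower half is not heavy. Lemma~\ref{L:Q}, applied to this subset, gives $\mu_1^2-q^{-2n}\mu_1\le2\lambda\sqrt{\theta\mu_1}\sqrt{\mu_1}$. Hence $\mu_1\le(2z+z^4)q^{-n-1}$. The same holds for upper halves.

Suppose that a lower half ending in $A$ is opposite to an upper half starting in $B$. The chambers through them correspond to the chambers of $V/A$ and of $B\cong V/A$, and this correspondence preserves opposition in both directions. By Lemma~\ref{L:cross}(a) with $m=n+1$, the two halves are not both heavy. By the same lemma with $m=2n+1$, the densities $a$ and $b$ of the heavy lower and upper halves satisfy $ab\le\lambda^2$.

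Let $p(A)$ be the proportion of heavy halves among the lower halves ending in $A$. Define $p'(B)$ likewise for upper halves. If $A\cap B=0$, then these halves correspond to the chambers of $A\cong V/B$, and Lemma~\ref{L:cross}(a) gives $p(A)p'(B)\le q^{-n}$. So the flags $(A,B)$ for which both $p(A)$ and $p'(B)$ exceed $q^{-n/2}$ form a coclique $\F_0$.

Let $p_0=p\cdot1_{p\le q^{-n/2}}$. The chambers with two heavy halves and $p(V_n)\le q^{-n/2}$ have density $\E[p_0(A)p'(B)]$, where $(A,B)$ is a random flag. By Result~\ref{R:eig}, this is at most
\[
ab+q^{-1/2}\|p_0\|\|p'\|\le ab+q^{-1/2-n/4}\sqrt{ab}\le(z^4+z)q^{-n-1}.
\]
The same holds with the condition $p'(V_{n+1})\le q^{-n/2}$. Adding the four bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ch}]
Every flag lies in $([1]\cdots[n])^2$ chambers, so the chambers through the flags of a coclique of size $e_0$ give the lower bound. Suppose that $\C$ is at least this large.

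As $z\le2^{-11/2}$, the density in Lemma~\ref{L:red} is less than $0.14s$. So a maximal coclique $\F\supseteq\F_0$ has more than $e_0-0.14S$ flags. If $n\ge5$, this exceeds $e_2$, since $\delta>0.144$. If $n\le4$, then $q>100$. By Propositions~\ref{P:small} and \ref{P:sharp}, $\F$ contains a pencil, and by duality we take it to be the pencil of a point $P$. At most $q^nG$ flags of $\F$ lie outside this pencil. Hence $\C$ contains at least $86\%$ of the chambers with $P\subseteq V_n$.

For $i\le n+1$, let $C_i$ be the set of chambers with $P\subseteq V_i$ and $P\not\subseteq V_{i-1}$, and let $x_i$ be the density of $\C$ in $C_i$. Split $C_1\cup\dots\cup C_n$ into the part $X$ in $\C$ and the part $Z$ outside $\C$. Let $Y$ be the set of chambers of $\C$ with $P\not\subseteq V_{n+1}$. We claim that $|Y|\le|Z|/2$.

Put $f=\sum_{i\le n}x_i1_{C_i}-1_X$. This function has mean zero on each $C_i$, and $\|f\|^2\le\|1_Z\|^2$. The set $C_n$ is more than half of $X\cup Z$, so $x_n\ge0.72$. On $Y$ we have $T1_X=0$ and $T1_{C_n}\ge q^{-n-1}-q^{-n-2}$. Therefore
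\begin{equation}\label{onY}
Tf\ge\tfrac13q^{-n-1}\quad\text{on }Y.
\end{equation}

Next we bound the variance of $\varphi=\varphi_{j,a}$ on $C_i$. If $j<i$, then $V_j$ is uniformly distributed among the $j$-subspaces that miss $P$. These are at least half of all $j$-subspaces, so the variance is at most $2\|\varphi\|^2$. If $j\ge i$, then $V_j/P$ is uniformly distributed, and $\varphi-a(P)$ is the sum of a function $\bar a$ over the points of $V_j/P$. Each value of $\bar a$ is a sum of $q$ values of $a$, so $\sum\bar a^2\le q|a|^2$. By \eqref{gram}, applied in $V/P$ and in $V$, the variance is at most $q\frac{[j-1]}{[2n]}|a|^2\le2q\|\varphi\|^2$.

As $X\cup Z$ has density $s$, Cauchy--Schwarz now gives $|\alpha_j|^2\le2qs\|f\|^2$ for all $j$. By \eqref{six} we get $\|f_1\|^2\le24nq^{-n}\|f\|^2$. With \eqref{onY} and Result~\ref{R:opp}, it follows that
\[
\|1_Y\|^2\le9q^{2n+2}\|Tf\|^2\le9\bigl(24nq^{1-n}+q^{2-2n}\bigr)\|1_Z\|^2 .
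\]
Since $nq^{1-n}\le23\cdot2^{-22}$, the claim follows.

Finally, two chambers of $C_{n+1}$ are opposite if and only if their images in $V/P$ are, and every chamber of $V/P$ has $q^n$ preimages in $C_{n+1}$. Lemma~\ref{L:cross}(a) gives $x_{n+1}\le1/(q^n+1)$. As $C_{n+1}$ consists of the chambers through $q^n(q^n+1)G$ flags, we conclude that
\[
|\C|\le(S+q^nG)([1]\cdots[n])^2-|Z|/2 .
\]
This proves the bound. Equality forces $Z=Y=\emptyset$, and $\C\cap C_{n+1}$ must be the full preimage of a set of pairwise non-opposite chambers of $V/P$ of the maximum density $1/(q^n+1)$.
\end{proof}

The largest sets of pairwise non-opposite chambers of $V/P$ are classified in \cite{HLM} for $q$ large compared to $n$.

\end{document}
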